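# Picking planar edges with tournaments and permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a graph and $F$ a set of its edges. Schaefer proved that one can decide in polynomial time whether $G$ has a drawing in which no edge of $F$ is crossed. He also proved that it is $\exists\mathbb R$-complete to decide whether $G$ has a straight-line drawing in which each edge of $F$ is crossed at most once. We give short proofs of both theorems. The first uses a linear criterion on orientations of the line graph and assumes no Hanani–Tutte or redrawing theorem. The second verifies the reduction from stretchability by counting.

## 1. Results and previous work

Graphs are finite and simple unless stated otherwise. Drawings are polygonal, and no edge passes through a vertex. Apart from common ends, edges meet only in finitely many proper crossings.

Both of the following theorems are due to Schaefer [11]. The first answers a question of Angelini et al. [1].

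**Theorem 1.** *Given a graph $G=(V,E)$ and $F\subseteq E$, one can decide in time $O((|V||E|)^3)$ whether $G$ has a drawing in which no edge of $F$ is crossed. If such a drawing exists, one can be found in polynomial time.*

**Theorem 2.** *Given $G$ and $F$, deciding whether $G$ has a straight-line drawing in which every edge of $F$ is crossed at most once is $\exists\mathbb R$-complete.*

**Known proofs.** Schaefer deduces Theorem 1 from two imported results. One describes how crossing parities differ between drawings. The other, which carries the difficulty, is the theorem of Pelsmajer, Schaefer and Štefankovič on removing independently even crossings [10]. Its special case $F=E$ is the strong Hanani–Tutte theorem. The short proof of that case by Fulek, Kynčl and Pálvölgyi [4] uses the weak Hanani–Tutte theorem, Menger's theorem and four connectivity cases. Da Lozzo and Rutter [3] later solved the problem of Theorem 1 in linear time, using decompositions and simultaneous embeddings. We do not match their running time.

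Schaefer proves Theorem 2 by a reduction from pseudoline stretchability. He analyses drawings of $K_6$ together with a disjoint cycle, and then constructs a suitable dual path for every cell and every line. He later proved the related result that geometric $k$-planarity is $\exists\mathbb R$-complete for a fixed $k$ [12].

**What is new.**

* We prove Theorem 1 from first principles, through the criterion in Theorem 3(c). Redrawing is replaced by reversing arcs in tournaments, and there are no connectivity cases. The argument also proves the part of [10] that Schaefer uses, and hence the strong Hanani–Tutte theorem.
* For Theorem 2 we keep essentially Schaefer's graph and replace both main steps of its analysis. The $K_6$ gadget is handled by counting five crossings. The cell-by-cell argument is replaced by the fact that reversing $n$ items takes at least $\binom n2$ adjacent swaps. As in [11], we start from the Mnëv–Shor theorem.

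**Borrowed ideas.** The form in Section 2 is the classical mod 2 intersection form, with arbitrary tournaments allowed in place of the orders of edges around vertices. Algebraic crossing counts go back to van Kampen, Hanani and Tutte [14]; see [2] for a recent use of a related signed form. Splitting vertices along a cycle and contracting edges down to loops both appear in the redrawing proofs of [9]. The $K_6$ gadget is from [5]. Uncrossable curves that run along crossed edges are also used in [8].

## 2. Proof of Theorem 1

Let $E_v$ be the set of edges at $v$, and write $A_v=A\cap E_v$ for $A\subseteq E$. Call $A$ *even* if every $|A_v|$ is even. The even sets form the cycle space over $\mathrm{GF}(2)$. We identify a cycle with its edge set. A bracket $[\,\cdot\,]$ is $1$ if its content is true and $0$ otherwise.

An *orientation* chooses one of the arcs $e\to f$ and $f\to e$ for every two adjacent edges $e,f$. Thus it consists of a tournament on each $E_v$. Define a bilinear form over $\mathrm{GF}(2)$ by

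$$\langle A,B\rangle=|A\cap B|+\#\{(e,f)\in A\times B: e\to f\}\pmod 2 .$$

The orientation is *good* if $\langle A,B\rangle=0$ for all even $A\subseteq F$ and all even $B\subseteq E$.

**Theorem 3.** *The following are equivalent.*

* (a) *$G$ has a drawing in which no edge of $F$ is crossed.*
* (b) *$G$ has a drawing in which every edge of $F$ crosses every nonadjacent edge an even number of times.*
* (c) *There is a good orientation.*

Clearly (a) implies (b).

### 2.1. From (b) to (c)

Reroute the edges near the vertices, adding no crossings, so that every edge leaves both of its ends going upward. Perturb the drawing so that no segment is horizontal and no crossing is at a bend. Let $f'$ be the edge $f$ shifted very slightly to the right, and let $c(e,f)$ be the parity of the number of crossings of $e$ with $f'$.

* If $e\in F$ and $f$ have no common end, then $c(e,f)=0$ by (b).
* If $e$ and $f$ are adjacent, then $c(e,f)+c(f,e)=1$. Indeed, each crossing of $e$ and $f$ contributes to both terms, and their common end contributes to exactly one. Put $e\to f$ when $c(e,f)=1$.
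* We have $c(e,e)=1$. The curves $e$ and $e'$ cross once near each interior local extremum of height on $e$. The number of these is odd, since $e$ starts upward and finishes downward.

So for $A\subseteq F$, the value $\langle A,B\rangle$ is the parity of the number of crossings between $A$ and the shifted copy of $B$. Even sets are edge-disjoint unions of cycles, and two closed curves in the plane cross an even number of times. Hence the orientation is good.

### 2.2. The two sides of a cycle

We need two facts about an arbitrary orientation and even sets $A,B$.

*Symmetry.* We have $\langle A,B\rangle=\langle B,A\rangle$, because their sum is

$$\sum_v\bigl(|A_v||B_v|-|A_v\cap B_v|\bigr)\equiv 2|A\cap B|\equiv0 .$$

*Switching.* To *switch $e$ at $v$* is to reverse all arcs between $e$ and $E_v-e$. This changes $\langle A,B\rangle$ by

$$[e\in A]\,|B_v-e|+[e\in B]\,|A_v-e|\equiv 2[e\in A\cap B]\equiv0 .$$

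So switching preserves goodness.

Let $C$ be a cycle with a chosen direction. Let $v^-$ and $v^+$ be its edges entering and leaving a vertex $v$. By switching, we can make $v^-$ a source of the tournament on $E_v$ for every $v$ on $C$. We then say that $C$ is *normalized*. An edge $f\in E_v\setminus C$ is *left at $v$* if $f\to v^+$, and *right at $v$* otherwise.

Call $C$ *separating* if there is a partition $E\setminus C=L\sqcup R$ such that

* every edge that is left at some vertex of $C$ is in $L$,
* every edge that is right at some vertex of $C$ is in $R$, and
* no vertex off $C$ meets both $L$ and $R$.

**Lemma 4.** *In a good orientation, every normalized cycle $C\subseteq F$ is separating.*

*Proof.* The function $h(f)=\langle C,\{f\}\rangle$ sums to zero on every cycle of $G$. Hence $h(uw)=\varphi(u)+\varphi(w)$ for some $\varphi:V\to\mathrm{GF}(2)$.

For $f\in C$ we have $h(f)=1+1=0$, since the predecessor of $f$ points to $f$ and its successor does not. So $\varphi$ is constant on $C$, and we may take it to be $0$ there.

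Now let $f\notin C$. Each end $v$ of $f$ on $C$ contributes $1+[v^+\to f]\equiv[f\text{ is left at }v]$ to $h(f)$. Label such an end with this value, and label an end $v$ off $C$ with $\varphi(v)$. The equation $h(uw)=\varphi(u)+\varphi(w)$ says that the two ends of $f$ have the same label. Let $L$ consist of the edges labelled $1$, and $R$ of those labelled $0$. ∎

### 2.3. From tournaments to cyclic orders

We now assume (c) and work towards (a). First we reduce to the case in which every vertex on a cycle of $F$ has degree at most three in $G$.

Suppose that a vertex $v$ of degree at least four lies on a cycle $C\subseteq F$. Normalize $C$ and take $L,R$ from Lemma 4.

**Reorient.** Direct every arc between $L$ and $R$ from $L$ to $R$. At each vertex $u$ of $C$, all arcs between the four groups

$$\{u^-\},\quad L_u,\quad \{u^+\},\quad R_u \tag{1}$$

now go forward in this list. We claim that the orientation is still good.

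Every even $B$ is a sum of even sets $B_L\subseteq C\cup L$ and $B_R\subseteq C\cup R$, both contained in $B\cup C$. Indeed, the odd-degree vertices of $B\cap L$ all lie on $C$, and pairing them up along $C$ gives $B_L$.

Decompose an even $A\subseteq F$ in the same way, so that $A_L,A_R\subseteq F$. The values $\langle A_L,B_L\rangle$ and $\langle A_R,B_R\rangle$ have not changed, so they are zero. By symmetry, it remains to show that $\langle X,Y\rangle=0$ for even $X\subseteq C\cup R$ and $Y\subseteq C\cup L$.

An arc from $X$ to $Y$ can occur only at a vertex $u$ of $C$, and by (1) it must start at $u^-$. The number of such arcs at $u$ is

$$[u^-\in X]\,|Y_u-u^-|\equiv[u^-\in X\cap Y].$$

These terms sum to $|X\cap Y|$, because $X\cap Y\subseteq C$. So $\langle X,Y\rangle=0$, which proves the claim.

**Split.** Partition $E_v$ into sets $P,Q$ of size at least two, with all arcs between them going from $P$ to $Q$. If $L_v$ and $R_v$ are both nonempty, take $P=\{v^-\}\cup L_v$. Otherwise take $P=\{v^-,v^+\}$, first switching $v^+$ at $v$ if $R_v$ is empty.

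Replace $v$ by two vertices, one incident with $P$ and one with $Q$. Join them by a new edge $g$, and add $g$ to $F$. Orient $P\to g\to Q$ and keep all other surviving arcs.

The new orientation is good. To see this, let $A',B'$ be even in the new graph, and put $a=[g\in A']$ and $b=[g\in B']$. The sets $A=A'-g$ and $B=B'-g$ are even in the old graph, with $|A\cap P|\equiv a$ and $|B\cap Q|\equiv b$. In passing from $\langle A,B\rangle$ to $\langle A',B'\rangle$ there are four changes:

* we lose the arcs $P\to Q$;
* we gain the arcs $P\to g$;
* we gain the arcs $g\to Q$;
* we gain the term $[g\in A'\cap B']$.

Each contributes $ab$, so the value is unchanged.

A split lowers $\sum_u\max(\deg u-3,0)$ by one, so the process stops after at most $2|E|$ splits. It suffices to prove (a) for the final graph, because the uncrossed edges $g$ can be contracted in a drawing without creating crossings.

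**Read off cyclic orders.** Every vertex on a cycle of $F$ now has degree at most three. Its tournament is either a linear order or a directed triangle, and one switch turns a directed triangle into a linear order. The tournaments at the other vertices do not affect goodness, so we replace them by arbitrary linear orders.

Read each linear order as a clockwise cyclic order, or *rotation*. Switching the first element of a linear order moves it to the end and preserves the rotation. So any cycle of $F$ can be normalized without changing the rotations. Then "left at $v$" means "clockwise after $v^-$ and before $v^+$". By Lemma 4, every cycle of $F$ is separating with this meaning of left and right.

### 2.4. From cyclic orders to a drawing

The next lemma completes the proof that (c) implies (a). For the induction we allow loops and parallel edges. Rotations, left and right then refer to ends of edges, and cycles may have length one or two.

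**Lemma 5.** *Let $G$ be a multigraph with a rotation at each vertex, and suppose every cycle of $F\subseteq E(G)$ is separating. Then $G$ has a drawing with these rotations in which no edge of $F$ is crossed.*

*Proof.* We draw on the sphere and use induction on $|F|$. If $F$ is empty, draw the edge ends in the given orders and connect them, allowing crossings. Otherwise choose $e\in F$.

Suppose $e$ is not a loop. Contract it, splicing the two rotations together at $e$. Every cycle of $F/e$ has the form $C-e$, where $C$ is a cycle of $F$ that contains either $e$ or at most one end of $e$. The partition for $C$ also works for $C-e$:

* if $e\in C$, contraction merges left ends with left ends and right ends with right ends;
* if $e\notin C$, then $e$ has an end off $C$, and all edges at that end are in the same class as $e$.

Draw $G/e$ by induction. Then pull the merged vertex apart inside a small disc, restoring $e$ without crossings.

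Suppose $e$ is a loop at $v$. Since $e$ is separating, $G-e$ is the union of two subgraphs with edge sets $L$ and $R$ that share only $v$. Both inherit the hypothesis, so draw each on its own sphere.

From each sphere remove a small open disc that touches the drawing only at $v$, in the corner where the missing edge ends belong. Each drawing now lies in a closed disc with $v$ on its boundary. Glue these two discs along their boundaries, respecting orientation and matching the copies of $v$. Draw $e$ along the seam. ∎

This proves Theorem 3.

### 2.5. The algorithm

Reject if $|F|>3|V|$, since then $(V,F)$ is not planar. Otherwise introduce one unknown $x\in\mathrm{GF}(2)$ for each adjacent pair $\{e,f\}$ that meets $F$, and set $[e\to f]=x$ and $[f\to e]=1+x$. The other arcs do not affect goodness.

By bilinearity, goodness is the system of linear equations $\langle A,B\rangle=0$, where $A$ and $B$ range over cycle bases of $(V,F)$ and $G$. There are at most $3|V||E|$ unknowns and at most that many equations. Gaussian elimination therefore takes time $O((|V||E|)^3)$.

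Given a solution, Sections 2.3 and 2.4 construct a drawing in polynomial time. We store drawings as plane maps with the crossings as vertices. Crossings arise only in the base case of Lemma 5, where polynomially many suffice. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Call a straight-line drawing *valid* if every edge of $F$ is crossed by at most one edge. Validity survives small perturbations, so we may require that no three vertices are collinear. Whether two edges cross is then determined by the signs of four determinants in the vertex coordinates. Validity is a condition on triples of edges, so the problem is in $\exists\mathbb R$.

Let $n\ge3$ and $N=\binom n2$. A *wiring diagram* is a sequence of permutations

$$\pi_0=(1,\dots,n),\quad \pi_1,\quad\dots,\quad \pi_N=(n,\dots,1),$$

each obtained from the previous one by swapping two adjacent entries. Every pair is then swapped exactly once. This is the record of a left-to-right sweep of a simple pseudoline arrangement, with the pseudolines listed from top to bottom.

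The diagram is *stretchable* if there are lines $\ell_1,\dots,\ell_n$ of increasing slopes, no three concurrent, such that each $\ell_i$ meets the others from left to right in the order in which $i$ is swapped with them. We use the following theorem.

**Theorem (Mnëv [7], Shor [13]; see also [6]).** *Deciding whether a wiring diagram is stretchable is $\exists\mathbb R$-hard.*

### 3.1. The gadget

**Lemma 6.** *In a straight-line drawing of $K_6$ with at most one crossing per edge, the union of the crossed edges is connected and contains all six vertices.*

*Proof.* Suppose a vertex $v$ is on no crossed edge. For each $w\ne v$, the nonplanar graph $K_6-w$ has a crossing. It must involve exactly the four vertices other than $v$ and $w$. This gives five different crossings in $K_6-v$, which use all ten of its edges. But an edge on the convex hull of $K_6-v$ is not crossed within $K_6-v$, a contradiction.

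For connectivity, note that a crossing pair of edges is a connected set containing four of the six vertices. So any two such pairs meet. ∎

Such a drawing exists inside any triangle, with the three corners as vertices. Take a smaller concentric homothetic triangle, join corresponding corners, and add both diagonals of the three resulting trapezoids.

### 3.2. The construction

A *prefix* is the set of the first $k$ entries of some $\pi_t$, where $0\le k\le n$. Put $S_k=\{1,\dots,k\}$ and $T_k=\{k+1,\dots,n\}$. The graph $G$ has three parts.

1. **Paths.** The prefixes are vertices. For each $t$, the prefixes of $\pi_t$, in order of size, form a path $P_t$ with $n$ edges from $S_0$ to $T_0$. Take the union of these paths.
2. **Chords.** For $1\le i\le n$, add new vertices $a_i,b_i$ and the edge $s_i=a_ib_i$.
3. **Frame.** Consider the wheel with a new hub $p$ and the rim
$$S_0,\,a_1,\,S_1,\,a_2,\dots,S_{n-1},\,a_n,\;T_0,\,b_1,\,T_1,\,b_2,\dots,T_{n-1},\,b_n .$$
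For each edge $uv$ of this wheel, add a $K_6$ on $u$, $v$ and four new vertices.

Let $F$ consist of all edges except the chords. The construction takes polynomial time. We show that the diagram is stretchable if and only if $G$ has a valid drawing.

### 3.3. From lines to a valid drawing

Choose a parabola $y=x^2-c$ below all crossings of the lines. Put $a_i$ and $b_i$ at its left and right intersections with $\ell_i$. They occur along the parabola in the order $a_1,\dots,a_n,b_1,\dots,b_n$.

Name each cell of the arrangement by the set of lines above it. Every prefix names a cell. Indeed, suppose $S$ is the set of entries before $i$ in $\pi_t$. Follow $\ell_i$ past the crossings that correspond to the swaps of $i$ up to time $t$. It then runs between the cells $S$ and $S\cup\{i\}$.

Place the rim prefixes on the parabola in rim order, starting with $S_0$ to the left of $a_1$. Each lies in its own cell. The rim is now a convex polygon containing all crossings of the lines in its interior. Every cell has such a crossing as a corner, so we can place each remaining prefix at a generic point of its cell inside the polygon.

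The ends of a path edge from $S$ to $S\cup\{i\}$ are separated only by $\ell_i$. So this edge crosses only the chord $s_i$, and visits only the cells of its two ends. Two path edges that meet therefore have a common end, and so do not cross.

Place $p$ generically below the tangents to the parabola at all rim vertices. Then no wheel edge is crossed. Finally, draw each $K_6$ in a sufficiently thin triangle based on its wheel edge. The resulting drawing is valid.

### 3.4. From a valid drawing to lines

**The paths and chords lie in a disc.** By Lemma 6, the ends of each wheel edge are joined by a simple arc along edges that are already crossed within their own $K_6$. No edge outside that $K_6$ can cross this arc. So these arcs embed the wheel in the sphere, and no path $P_t$ or chord crosses them.

The spokes divide one side of the rim into triangular faces. The boundary of each contains just one prefix and just one chord end. A path $P_t$ or a chord that entered such a face would have no second vertex through which to leave. Hence all of them lie in the closed disc $\Delta$ on the other side of the rim.

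**The path $P_t$ crosses the chords in the order $\pi_t$.** Each of the $n$ chords separates $S_0$ from $T_0$ in $\Delta$. The path $P_t$ has $n$ edges, each crossed at most once. So it crosses every chord exactly once, one chord per edge. Let $\rho_t$ be the permutation that records their order.

The ends of the $k$th edge of $P_0$ are the two rim neighbours of $a_k$, so this edge crosses $s_k$. Thus $\rho_0=\pi_0$. The same argument with the vertices $b_k$ gives $\rho_N=\pi_N$.

The paths $P_{t-1}$ and $P_t$ have the same edges except in the two positions of the $t$th swap. So $\rho_t$ either equals $\rho_{t-1}$ or is obtained from it by swapping these two positions. Reversing $n$ items takes at least $N$ adjacent swaps, so a swap occurs at every step. Hence $\rho_t=\pi_t$ for all $t$.

**The chords cross in the prescribed orders.** Let $x$ be the crossing of $P_t$ with $s_i$, and let $j\ne i$. In $\Delta$, the chord $s_j$ separates $S_0$ from $x$ exactly when $j$ precedes $i$ in $\pi_t$. It separates $S_0$ from $a_i$ exactly when $j<i$.

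Two straight chords cross at most once. So $s_j$ crosses $s_i$ between $a_i$ and $x$ exactly when $i$ and $j$ have been swapped by time $t$. This holds for all $t$. Hence $s_i$, directed from $a_i$ to $b_i$, meets all other chords at distinct points and in the prescribed order. The same is true of the lines extending the chords.

**Normalizing the slopes.** Put $d_i=b_i-a_i$. For $i<j<k$, the swap of $i$ and $k$ is the second of the three swaps among them, since $j$ lies between them at both the start and the end. So in the triangle formed by the three lines, the directed side on line $j$ is the sum of the directed sides on lines $i$ and $k$. Thus $d_j$ is a positive combination of $d_i$ and $d_k$.

Apply the linear map that takes $d_1$ to $(1,0)$ and $d_n$ to $(1,1)$. All lines are now directed from left to right, and their slopes increase. So the diagram is stretchable. This proves Theorem 2. ∎
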